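\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dm}{\,{\rm d}\mathfrak m}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}_a}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\A}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Approximation by BV-extension sets via Lipschitz cut-offs]{Approximation by BV-extension sets\\ via Lipschitz cut-offs in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
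We give a short proof of a theorem of Koivu, Lu\v{c}i\'c and Rajala: every bounded open set in a metric measure space contains closed sets of almost full measure from which the zero extension of $BV$-functions is bounded. The sets are built from almost minimizers of an energy on Lipschitz functions, and they turn out to be compact. The proof works directly from the definition of the total variation and uses no theory of sets of finite perimeter.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the construction of $BV$-extension sets in a complete and separable metric measure space $(\X,\sfd,\mm)$. These are the sets whose $BV$-functions are restrictions of global $BV$-functions of comparable norm, so that results known on $\X$ can be transferred to them. An open set may well lack this property. One then asks whether it can be gained by discarding a part of small measure.

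In $\mathbb R^n$ it suffices to exhaust a domain by Lipschitz domains, to which the classical extension theory applies \cite{Stein}. In spaces with a doubling measure and a $(1,1)$-Poincar\'e inequality one can use uniform domains instead. Rajala \cite{R} showed that they approximate every bounded domain, and their extension properties were established by Bj\"orn and Shanmugalingam \cite{BS} for Sobolev functions and by Lahti \cite{L} for $BV$-functions.

Koivu, Lu\v{c}i\'c and Rajala \cite[Theorem 3.4]{KLR} removed both assumptions on the space. They proved that any bounded open set $\Omega$ is approximated in measure by closed subsets from which the zero extension is bounded. Their result motivated the study of closed extension sets in \cite{CKLR}, and theirs is the only proof of it that we know. It selects a closed set that is minimal for ${\rm Per}(A)+\lambda\mm(\Omega\setminus A)$, extends sets of finite perimeter from it, and then passes from sets to functions by adapting a theorem of Caputo, Koivu and Rajala \cite{CKR}.

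We reprove the result in Theorem \ref{thm:main}, with compact sets in place of closed ones. We keep the penalization of \cite{KLR}, but apply it to Lipschitz functions through the energy
\[
u\mapsto\int_\X\lip(u)\dm+\lambda\int_\Omega(1-u)\dm .
\]
The proof consists of two observations about an almost minimizer $u$. First, its lower half $\min\{2u,1\}$ and its upper half $\max\{2u-1,0\}$ are again almost minimizers. This produces cut-off functions that decrease to the characteristic function of a large closed set. Second, comparing $u$ with $(1-|f|)u$ bounds the slope of $fu$, and this is already the extension estimate for $f$. Apart from basic measure theory and topology, the only result we use is McShane's extension of Lipschitz functions.

Section \ref{sec:preli} fixes the definitions, and Section \ref{sec:approx} contains the proof. In Section \ref{sec:remarks} we compare it with the original one and record the origin of its ingredients. Section \ref{sec:q} recalls a question that it leaves open.

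\section{Preliminaries}\label{sec:preli}

Throughout, $(\X,\sfd)$ is a complete and separable metric space, and the Borel measure $\mm$ gives finite mass to bounded sets. We write $B_r(x)$ for open balls, $\LIP(\X)$ for the Lipschitz functions on $\X$, and $\LIP_\loc(U)$ for the locally Lipschitz functions on an open set $U$. The \emph{asymptotic slope} of a locally Lipschitz function is
\[
\lip(f)(x):=\inf_{r>0}\Lip\big(f|_{B_r(x)}\big).
\]
It is upper semicontinuous, and its value at $x$ depends only on $f$ near $x$. Directly from the definition, $\lip(af+b)=|a|\,\lip(f)$ for $a,b\in\mathbb R$, $\lip(|f|)\le\lip(f)$, and
\begin{equation}\label{eq:leibniz}
\lip(fg)\le|f|\,\lip(g)+|g|\,\lip(f).
\end{equation}

\medskip
\noindent{\bf Functions of bounded variation.}
We use the same definitions as \cite{KLR}; they go back to \cite{Mir,DM}.

\begin{definition}[Total variation and the space $BV(B)$]\label{def:BV}
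Let $B\subset\X$ be a Borel set and $f\in L^1(\mm|_B)$. For open $U\subset\X$ put
\[
|Df|_B(U):=\inf\Big\{\liminf_{k\to\infty}\int_{U\cap B}\lip(f_k)\dm:\ f_k\in\LIP_\loc(U),\ f_k\to f\text{ in }L^1_\loc(U,\mm|_B)\Big\},
\]
and let $|Df|_B(B)$ be the infimum of $|Df|_B(U)$ over open sets $U\supset B$. The space $BV(B)$ consists of those $f$ for which
\[
\|f\|_{BV(B)}:=\|f\|_{L^1(\mm|_B)}+|Df|_B(B)<\infty.
\]
\end{definition}

On a compact set the approximating functions may be taken to be globally Lipschitz.

\begin{lemma}\label{lma:compact}
Let $G\subset\X$ be compact, $f\in BV(G)$ and $\eta>0$. Then there is a bounded $h\in\LIP(\X)$ with
\[
\int_G|h-f|\dm<\eta\qquad\text{and}\qquad\int_G\lip(h)\dm<|Df|_G(G)+\eta .
\]
\end{lemma}

\begin{proof}
Local convergence implies $L^1$-convergence on the compact set $G$. So Definition \ref{def:BV} gives an open $U\supset G$ and $h\in\LIP_\loc(U)$ satisfying both inequalities. Cover $G$ by finitely many balls $B_{r_i}(x_i)$ such that $h$ is Lipschitz on each $B_{2r_i}(x_i)\subset U$, and let $V=\bigcup_iB_{r_i}(x_i)$. Then $h$ is bounded on $V$, and two points of $V$ at distance less than $\min_ir_i$ lie in a common ball $B_{2r_i}(x_i)$. Hence $h|_V$ is Lipschitz. Extend it to $\X$ by McShane's formula $x\mapsto\inf_{y\in V}\{h(y)+\Lip(h|_V)\sfd(x,y)\}$ and truncate at $\pm\sup_V|h|$. As $V$ is open, this changes neither $h$ nor $\lip(h)$ on $G$.
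\end{proof}

\medskip
\noindent{\bf Extension sets.}
A Borel set $B$ is a \emph{$BV$-extension set} if there is $C>0$ such that each $f\in BV(B)$ is the restriction of some $\tilde f\in BV(\X)$ with $\|\tilde f\|_{BV(\X)}\le C\|f\|_{BV(B)}$. We will only need the \emph{zero extension} $E_Bf$, which equals $f$ on $B$ and $0$ elsewhere.

\section{Approximation by compact BV-extension sets from inside}\label{sec:approx}

Let $\Omega\subset\X$ be bounded and open, and let $\lambda>0$. For a Borel set $F\subset\Omega$ we consider the class of cut-off functions
\[
\A(F):=\{u\in\LIP(\X):\ 0\le u\le\chi_F\},
\]
together with the energy and its infimum
\[
J(u):=\int_\X\lip(u)\dm+\lambda\int_\Omega(1-u)\dm,\qquad I(F):=\inf_{u\in\A(F)}J(u).
\]
The energy is finite on $\A(F)$, since $\lip(u)$ is bounded and vanishes outside $\overline\Omega$. Also $0\in\A(F)$, and every $u\in\A(F)$ vanishes on $\Omega\setminus F$. Thus
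\begin{equation}\label{eq:mass}
\lambda\,\mm(\Omega\setminus F)\le I(F)<\infty.
\end{equation}

The following lemma is the one step that we will iterate. Its covering statement serves only to make the final set compact.

\begin{lemma}\label{lma:split}
Let $F\subset\Omega$ be a Borel set and $\delta>0$. Then there are a closed set $F'\subset F$, covered by finitely many balls of radius $\delta$, and a function $v\in\LIP(\X)$ such that
\[
\chi_{F'}\le v\le\chi_F,\qquad J(v)<I(F)+\delta,\qquad I(F')<I(F)+\delta .
\]
\end{lemma}

\begin{proof}
Take $u\in\A(F)$ with $J(u)<I(F)+\delta/2$. We first make two adjustments that preserve this inequality.

We may assume that $u$ vanishes outside finitely many balls of radius $\delta$. Indeed, let $(x_i)$ be dense in $\X$ and put
\[
u_k:=\min\Big\{u,\ \big(2-\tfrac2\delta\dist(\cdot,\{x_1,\dots,x_k\})\big)^+\Big\}\in\A(F).
\]
These functions vanish outside $\bigcup_{i\le k}B_\delta(x_i)$, are uniformly Lipschitz, and equal $u$ on the open sets $\bigcup_{i\le k}B_{\delta/2}(x_i)$, which increase to $\X$. So $J(u_k)\to J(u)$ by dominated convergence on $\overline\Omega$.

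We may also assume that $\mm(\{u=\frac12\})=0$. Indeed, $J(tu)\to J(u)$ as $t\uparrow1$, and the sets $\{tu=\frac12\}$ are disjoint subsets of $\Omega$, so all but countably many of them are null.

Now define
\[
F':=\{u\ge\tfrac12\},\qquad v:=\min\{2u,1\},\qquad w:=\max\{2u-1,0\}.
\]
The set $F'\subset F$ is closed and has the required covering. Moreover, $\chi_{F'}\le v\le\chi_F$ and $w\in\A(F')\subset\A(F)$. We have $v+w=2u$, and on each of the open sets $\{u<\frac12\}$ and $\{u>\frac12\}$ one of $v,w$ is constant. Hence $\lip(v)+\lip(w)=2\,\lip(u)$ almost everywhere, and
\begin{equation}\label{eq:halves}
J(v)+J(w)=2J(u)<2I(F)+\delta .
\end{equation}
Both $J(v)$ and $J(w)$ are at least $I(F)$, so both are less than $I(F)+\delta$. Since $I(F')\le J(w)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\X,\sfd,\mm)$ be a metric measure space, $\Omega\subset\X$ a bounded open set and $\varepsilon>0$. Then there are a compact set $G\subset\Omega$ with $\mm(\Omega\setminus G)<\varepsilon$ and a constant $\lambda>0$ such that
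\begin{equation}\label{eq:main}
|D(E_Gf)|_\X(\X)\le2\,|Df|_G(G)+\lambda\int_G|f|\dm\qquad\text{for all }f\in BV(G).
\end{equation}
In particular, $E_G\colon BV(G)\to BV(\X)$ is bounded, with norm at most $\max\{2,1+\lambda\}$.
\end{theorem}

\begin{proof}
\textsc{Step 1}: \emph{Construction of $G$.}
The functions $\min\{1,k\,\dist(\cdot,\X\setminus\Omega)\}$, read as $1$ if $\Omega=\X$, belong to $\A(\Omega)$ and increase to $\chi_\Omega$ as $k\to\infty$. One of them, say $u$, therefore satisfies $\int_\Omega(1-u)\dm<\varepsilon$. Fix $\lambda$ so large that $J(u)+1<\lambda\varepsilon$. Then $I(\Omega)+1<\lambda\varepsilon$.

Start from $F_0:=\Omega$ and, for $n\ge1$, apply Lemma \ref{lma:split} to $F_{n-1}$ with $\delta=2^{-n}$. We obtain closed sets $F_n$ and Lipschitz functions $v_n$ with
\begin{equation}\label{eq:seq}
\chi_{F_n}\le v_n\le\chi_{F_{n-1}},\qquad J(v_n)<I(F_{n-1})+2^{-n},\qquad I(F_n)<I(F_{n-1})+2^{-n}.
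\end{equation}
The set $G:=\bigcap_{n\ge1}F_n\subset\Omega$ is closed and totally bounded, hence compact. By the first condition in \eqref{eq:seq}, $v_n\to\chi_G$ at every point. By the last condition and \eqref{eq:mass},
\[
\lambda\,\mm(\Omega\setminus G)=\lim_{n\to\infty}\lambda\,\mm(\Omega\setminus F_n)\le\sup_nI(F_n)\le I(\Omega)+1<\lambda\varepsilon .
\]

\smallskip
\noindent\textsc{Step 2}: \emph{Every bounded $h\in\LIP(\X)$ satisfies}
\begin{equation}\label{eq:lip}
\limsup_{n\to\infty}\int_\X\lip(hv_n)\dm\le\int_G\big(2\,\lip(h)+\lambda|h|\big)\dm .
\end{equation}
Both sides are positively homogeneous in $h$, so we may assume $|h|\le1$. Then $(1-|h|)v_n\in\A(F_{n-1})$, and \eqref{eq:seq} and \eqref{eq:leibniz} give
\[
J(v_n)-2^{-n}<J\big((1-|h|)v_n\big)\le J(v_n)-\int_\X|h|\,\lip(v_n)\dm+\int_\X v_n\big(\lip(h)+\lambda|h|\big)\dm .
\]
Cancelling $J(v_n)$ yields
\[
\int_\X|h|\,\lip(v_n)\dm\le\int_\X v_n\big(\lip(h)+\lambda|h|\big)\dm+2^{-n},
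\]
and so, by \eqref{eq:leibniz} once more,
\[
\int_\X\lip(hv_n)\dm\le\int_\X v_n\big(2\,\lip(h)+\lambda|h|\big)\dm+2^{-n}.
\]
Since $0\le v_n\le\chi_\Omega$ and $v_n\to\chi_G$, dominated convergence gives \eqref{eq:lip}.

\smallskip
\noindent\textsc{Step 3}: \emph{Proof of \eqref{eq:main}.}
Let $f\in BV(G)$, and let $h_k$ be given by Lemma \ref{lma:compact} with $\eta=1/k$. For fixed $k$ we have $h_kv_n\to h_k\chi_G$ in $L^1(\mm)$ as $n\to\infty$. By this and \eqref{eq:lip}, we can choose $n_k$ so that the Lipschitz function $f_k:=h_kv_{n_k}$ satisfies
\[
\|f_k-h_k\chi_G\|_{L^1(\mm)}<\frac1k,\qquad\int_\X\lip(f_k)\dm<\int_G\big(2\,\lip(h_k)+\lambda|h_k|\big)\dm+\frac1k .
\]
Then $f_k\to E_Gf$ in $L^1(\mm)$, and Definition \ref{def:BV} gives
\[
|D(E_Gf)|_\X(\X)\le\liminf_{k\to\infty}\int_\X\lip(f_k)\dm\le2\,|Df|_G(G)+\lambda\int_G|f|\dm.\qedhere
\]
\end{proof}

\section{Remarks on the minimization}\label{sec:remarks}

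Several ideas above come from \cite{KLR}. These are the penalization of the lost measure, the intersection of decreasing closed sets, and the comparison with a competitor from which a piece has been removed. The Leibniz estimates of Step 2 have their counterpart in the proof of \cite[Lemma 3.2]{KLR}, and the constants $2$ and $\lambda$ are the ones found there for sets.

The other devices are classical. The identity in \eqref{eq:halves} is an elementary two-layer form of the coarea formula. The functional $J$ is a constrained total variation energy with $L^1$ fidelity term, whose relation to set functionals was studied in $\mathbb R^n$ by Chan and Esedo\=glu \cite{CE}. Choosing almost minimizers in shrinking classes follows the usual proof of Ekeland's principle \cite{E}. The finite coverings are those in Ulam's proof that finite measures on Polish spaces are tight.

What is new here is the use of Lemma \ref{lma:split} to carry out the whole construction with Lipschitz functions. The lower half $v$ is squeezed between two consecutive sets, which forces the limit to be a characteristic function. The upper half $w$ shows that the passage to the smaller set costs almost no energy. As a result, the following parts of the original proof are no longer needed.
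\begin{itemize}
\item[i)] The selection of a minimal set, which uses the coarea formula, the lower semicontinuity of the perimeter and Zorn's lemma.
\item[ii)] The perimeter inequality \cite[Lemma 3.2]{KLR}. Its proof relies on Di Marino's approximation of $BV$-functions by globally Lipschitz ones \cite[Theorem 4.5.3]{DM} and on the slope-preserving extension theorem of Di Marino, Gigli and Pratelli \cite{DGP}. Because $G$ is compact, Lemma \ref{lma:compact} is all the approximation we need.
\item[iii)] The passage from extensions of sets to extensions of functions \cite[Proposition 3.1]{KLR}, which rests on \cite[Proposition 3.4]{CKR} and Mazur's lemma. Step 2 treats functions of either sign from the start.
\end{itemize}

\section{Open questions}\label{sec:q}

Our argument does not settle the questions in \cite[Section 5]{KLR}. In particular, the cancellation in Step 2 uses that the slope enters $J$ linearly, and a zero extension typically creates a jump. So the method says nothing about the following problem, raised there.

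\begin{question}
Can every bounded domain in a metric measure space be approximated in measure by $W^{1,p}$-extension domains?
\end{question}

\end{document}
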